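\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}
\newcommand{\ot}{\otimes}
\newcommand{\es}{\varepsilon_s}
\newcommand{\et}{\varepsilon_t}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\topic}[1]{\medskip\textit{#1}\par\nopagebreak}
\begin{document}

\begin{center}
{\Large\bf Weak Multiplier Hopf Algebras}\\[4pt]
{\large Redundant and independent axioms}
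\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract}

Consider a non-degenerate algebra $A$ with a full coproduct $\Delta$ and its canonical maps $T_1$ and $T_2$. Van Daele and Wang constructed an antipode under five hypotheses: an idempotent $E\in M(A\ot A)$ describes the ranges of the canonical maps, the same idempotent describes their kernels, $A^2=A$, there is a counit, and
$$(\iota\ot\Delta)(E)=(1\ot E)(E\ot 1)=(E\ot 1)(1\ot E).$$
We show that \emph{the first two hypotheses are enough to construct the antipode}. They also force $A^2=A$ and the first equality above.

All the rest depends on the commutation of $E\ot 1$ with $1\ot E$. This property is equivalent to anti-multiplicativity of the antipode, and it implies that \emph{a counit exists}. It is automatic in the regular and in the involutive case. Regular weak multiplier Hopf algebras are therefore characterized by ranges and kernels alone.

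In general the commutation is \emph{not automatic}. We give a coproduct on $M_{27}(\mathbb C)$, with a counit and a bijective antipode satisfying the three antipode axioms of a weak Hopf algebra, for which it fails. This settles a question of Van Daele and Wang.

\section{Introduction}

Let $A$ be a complex algebra with a non-degenerate product and let $\Delta:A\to M(A\ot A)$ be a coproduct. Its canonical maps are the operators on $A\ot A$ given by
$$T_1(a\ot b)=\Delta(a)(1\ot b)\qquad\text{and}\qquad T_2(c\ot a)=(c\ot 1)\Delta(a).$$
An attractive feature of the theory of \emph{multiplier Hopf algebras} [VD1] is that bijectivity of these two maps is the only axiom. Both the counit and the antipode are then constructed.

The definition of a \emph{weak multiplier Hopf algebra}, due to Van Daele and Wang [VD-W2], is longer. The coproduct is assumed to be full, and bijectivity is replaced by two conditions involving an idempotent $E\in M(A\ot A)$. The \emph{range condition} is
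$$T_1(A\ot A)=E(A\ot A)\qquad\text{and}\qquad T_2(A\ot A)=(A\ot A)E.$$
The \emph{kernel condition} describes $\Ker(T_1)$ and $\Ker(T_2)$ in terms of $E$ (see Definition 1.1). We call $(A,\Delta)$ \emph{admissible} when these requirements are met. For a weak multiplier Hopf algebra there are three more axioms: $A^2=A$, there is a counit, and
\begin{equation}\label{weak}
(\iota\ot\Delta)(E)=(1\ot E)(E\ot 1)=(E\ot 1)(1\ot E).
\end{equation}
The main result of [VD-W2] is that under all these assumptions there is a unique antipode $S:A\to M(A)$, and that it is an anti-homomorphism.

The status of the three extra axioms was left open. In [VD-W1, Section 1] it is suggested that $A^2=A$ might follow from the others. In [VD-W3, Section 1] the counit is kept because its construction did not appear to be possible. After Assumption 1.10 in [VD-W2] the question is raised whether \eqref{weak} is automatic, and Section 5 of that paper asks whether the commutation of the legs of $E$, and the related weak multiplicativity of the counit, are really necessary.

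We prove the following.
\begin{itemize}
\item[i)] \emph{Every admissible pair has a unique antipode} (Theorem 2.7). It also satisfies $A^2=A$ and the first equality in \eqref{weak} (Proposition 2.8).
\item[ii)] An admissible pair is a weak multiplier Hopf algebra if and only if $E\ot 1$ and $1\ot E$ commute, if and only if $S$ is an anti-homomorphism (Theorem 3.5). In particular, \emph{the counit can be removed from the definition}.
\item[iii)] A pair is a regular weak multiplier Hopf algebra if and only if $(A,\Delta)$ and $(A^{\rm op},\Delta)$ are both admissible (Theorem 4.1). In that case all three extra axioms are superfluous.
\item[iv)] There are finite-dimensional admissible pairs, with a counit and a bijective antipode, for which \emph{$E\ot 1$ and $1\ot E$ do not commute} (Theorem 4.6).
\end{itemize}
Because of iv), the theorem in i) applies to a strictly larger class than the one in [VD-W2], and the remaining axiom in ii) cannot be dropped.

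\topic{Relation with earlier work}

The use of generalized inverses of $T_1$ and $T_2$ to obtain the antipode is taken from [VD-W1] and [VD-W2]. In the presence of a counit, the first equality in \eqref{weak} is singled out in [VD-W1, Proposition 3.9], and the second one is motivated there by the regular case. Local units for weak multiplier Hopf algebras were found in [VD-W3, Proposition 2.21]. We need them \emph{before} we have a counit, and so we give a separate proof. In the Larson--Sweedler theorem of [K-VD] (see also [VD2]) fullness replaces the counit, but there one assumes that $E$ is a separability idempotent and that there are enough integrals. We make neither assumption.

In finite dimensions, Nill [N, Section 8] studied unital algebras with a multiplicative coproduct, a counit and an antipode. He characterized the weak Hopf algebras among them by commutation of the legs of $\Delta(1)$ together with anti-morphism properties of $S$. Theorem 3.5 is a result of that type for algebras with neither a unit nor a given counit. Theorem 4.6 shows that some extra condition is indeed needed, also in Nill's setting.

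\topic{Content of the paper}

In \emph{Section 1} we introduce admissible pairs and show that the kernel condition contains one half of \eqref{weak}. In \emph{Section 2} we construct the antipode. The usual formula for $S$ applies the counit to a generalized inverse of $T_1$. We apply the source map instead, having obtained it first from a generalized inverse of $T_2$. In \emph{Section 3} we pass from commutation to anti-multiplicativity, from there to local units, and finally to the counit. \emph{Section 4} contains the regular case and the examples. In \emph{Section 5} we say what remains open.

\topic{Conventions, basic notions and references}

All algebras are over $\mathbb C$ and have a non-degenerate product. They are not assumed to be idempotent. We write $M(A)$, $L(A)$ and $R(A)$ for the two-sided, left and right multipliers, $A'$ for the linear dual, $\iota$ for the identity map and $m:A\ot A\to A$ for multiplication. For a linear map $f:A\to L(A)$ we put $m_f(a\ot b)=f(a)b$. We use the leg numbering notation, as in $\Delta_{13}(a)$.

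A \emph{coproduct} is a homomorphism $\Delta:A\to M(A\ot A)$ for which $T_1$ and $T_2$ take values in $A\ot A$ and $T_2\ot\iota$ commutes with $\iota\ot T_1$. It is \emph{full} if the elements $(\iota\ot\omega)T_1(a\ot b)$, with $a,b\in A$ and $\omega\in A'$, span $A$, and the same holds for the elements $(\omega\ot\iota)T_2(a\ot b)$. A \emph{counit} is a functional $\varepsilon$ with $(\varepsilon\ot\iota)T_1=m=(\iota\ot\varepsilon)T_2$.

Non-degeneracy is often used in the following form, to which we refer as \emph{cancellation}. Let $Y$ be a subspace of a vector space $X$ and let $\zeta\in M(A)\ot X$. If $(c\ot 1)\zeta\in A\ot Y$ for all $c\in A$, then $\zeta\in M(A)\ot Y$, as one sees by passing to $X/Y$. The same holds with $c$ on the other side, on both sides, or in another tensor factor.

References to [VD-W2] follow the numbering of the version of October 2012.

\section{The main definitions}

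\topic{Admissible pairs}

\begin{defin}
Let $A$ be a non-degenerate algebra with a full coproduct $\Delta$. We call $(A,\Delta)$ \emph{admissible} if there is an idempotent $E\in M(A\ot A)$ with the following two properties.

(R) We have $T_1(A\ot A)=E(A\ot A)$ and $T_2(A\ot A)=(A\ot A)E$.

(K) There are linear maps $G_1,G_2$ from $A\ot A$ to itself such that
\begin{align}
(G_1\ot\iota)(\Delta_{13}(a)(1\ot\xi))&=\Delta_{13}(a)(1\ot E\xi),\label{G1}\\
(\iota\ot G_2)((\xi\ot 1)\Delta_{13}(a))&=(\xi E\ot 1)\Delta_{13}(a)\label{G2}
\end{align}
for all $a\in A$ and $\xi\in A\ot A$, and such that $\Ker(T_i)=(1-G_i)(A\ot A)$ for $i=1,2$.
\end{defin}

If (R) holds and $A^2=A$, then $\iota\ot\Delta$ extends uniquely to a homomorphism on $M(A\ot A)$ that sends $1$ to $1\ot E$. See [VD-W2, Proposition 1.8] and the lines following it; the counit plays no role in this. With this extension, Definition 1.14 of [VD-W2] reads as follows.

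\begin{defin}
A \emph{weak multiplier Hopf algebra} is an admissible pair such that $A^2=A$, there is a counit, and \eqref{weak} holds. It is \emph{regular} if $(A^{\rm op},\Delta)$ is a weak multiplier Hopf algebra as well.
\end{defin}

\begin{rem}
i) In [VD-W2] the maps $G_1$ and $G_2$ are first obtained from the counit and \eqref{weak}, and are then used to state the kernel condition. Here their existence is part of (K). One can also state (K) without them. By fullness, every element of $A\ot A$ is a finite sum
$$\textstyle\sum_k(\iota\ot\iota\ot\omega_k)(\Delta_{13}(a_k)(1\ot\xi_k)).$$
Condition (K) for $T_1$ says exactly that such a sum lies in $\Ker(T_1)$ if and only if it becomes $0$ when each $\xi_k$ is replaced by $E\xi_k$.

ii) If $(A,\Delta)$ is admissible, so is $(A^{\rm op},\Delta^{\rm cop})$, with $E$ flipped. Hence every result has a \emph{mirror image}, obtained by reversing all products and all tensor factors and by interchanging the indices $1$ and $2$.
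\end{rem}

From here to the end of Section 3, the pair $(A,\Delta)$ is admissible.

\begin{notat}
The letters $\phi$ and $\psi$ always denote functionals of the form $\phi=\omega(c\,\cdot\,)$ and $\psi=\omega(\,\cdot\,e)$, with $\omega\in A'$ and $c,e\in A$. We put
$$\lambda_\phi(a)=(\omega\ot\iota)T_2(c\ot a)\qquad\text{and}\qquad\rho_\psi(a)=(\iota\ot\omega)T_1(a\ot e).$$
A linear map $\theta:A\to A$ is called \emph{colinear} if $\theta\ot\iota$ commutes with $T_1$ or, equivalently, if $\theta$ commutes with all the maps $\rho_\psi$. We write $E_1\xi=E\xi$ and $E_2\xi=\xi E$ for $\xi\in A\ot A$.
\end{notat}

Coassociativity says that every $\lambda_\phi$ is colinear. Fullness says that the ranges of the maps $\lambda_\phi$ span $A$, and likewise for the maps $\rho_\psi$. Since $\lambda_\phi(a)b=(\phi\ot\iota)T_1(a\ot b)$, the map $\lambda_\phi$ depends only on $\phi$, and
\begin{equation}\label{slice}
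(\phi\ot\iota\ot\iota)(\Delta_{13}(a)(1\ot\xi))=(1\ot\lambda_\phi(a))\xi.
\end{equation}
From (R) and cancellation we get $E\Delta(a)=\Delta(a)=\Delta(a)E$ for all $a$.

\topic{The generalized inverses}

We call an operator on $A\ot A$ \emph{right linear} if it commutes with right multiplication by $1\ot b$ for all $b\in A$.

\begin{prop}
i) The map $G_1$ is idempotent and right linear. It commutes with $\theta\ot\iota$ for every colinear $\theta$.

ii) There is a unique linear map $R_1$ on $A\ot A$ with $R_1T_1=G_1$ and $R_1E_1=R_1$. It is right linear and satisfies $T_1R_1=E_1$ and $G_1R_1=R_1$.
\end{prop}

\begin{proof}
i) By \eqref{G1}, on an element $\Delta_{13}(a)(1\ot\xi)$ the map $G_1\ot\iota$ replaces $\xi$ by $E\xi$. Right multiplication by $1\ot b\ot 1$ replaces $\xi$ by $\xi(b\ot 1)$, and $\theta\ot\iota\ot\iota$ replaces $a$ by $\theta(a)$. The first substitution is idempotent and commutes with the other two. Now apply functionals to the third factor and use fullness.

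ii) By i) and (K) we have $\Ker(T_1)=\Ker(G_1)$ and $T_1G_1=T_1$. Given $\xi$, use (R) to write $E\xi=T_1\eta$ and put $R_1\xi=G_1\eta$. This does not depend on $\eta$ and it is the only possible choice. All the statements follow from this formula.
\end{proof}

The mirror image of $R_1$ is denoted by $R_2$. So $R_2T_2=G_2$ and $T_2R_2=E_2$.

\topic{The behavior of the coproduct on $E$}

The next result is one half of \eqref{weak}, in a form that does not need an extension of $\Delta$ to multipliers.

\begin{prop}
For all $\xi\in A\ot A$ we have
$$(\iota\ot\Delta)(\xi E)=(\iota\ot\Delta)(\xi)(E\ot 1)\qquad\text{and}\qquad(\Delta\ot\iota)(E\xi)=(1\ot E)(\Delta\ot\iota)(\xi).$$
\end{prop}

\begin{proof}
The two formulas are mirror images and we prove the first one. By fullness we may take $\xi=d\ot\lambda_\phi(a)$. Fix $b\in A$ and define, for $\eta\in A\ot A$,
$$X(\eta)=(\iota\ot\Delta)(\xi E)(b\ot\eta)\qquad\text{and}\qquad Y(\eta)=(\iota\ot\Delta)(\xi)(E\ot 1)(b\ot\eta).$$
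We must show that $X=Y$.

Define $g:A\to A$ by $g(p)=d\,(\phi\ot\iota)G_1(p\ot b)$. From \eqref{G1} and \eqref{slice} we get
\begin{equation}\label{g}
(d\ot\lambda_\phi(p))E(b\ot e)=(g\ot\iota)T_1(p\ot e)
\end{equation}
for all $p,e\in A$. Define $\Psi:A\ot A\to A\ot A\ot A$ by
$$\Psi(e\ot e')=\textstyle\sum_iT_1(p_i\ot e)\ot q_i\qquad\text{where}\quad T_1(a\ot e')=\sum_ip_i\ot q_i.$$
As $\lambda_\phi$ is colinear, formula \eqref{g} gives
$$Y(e\ot e')=\textstyle\sum_i(d\ot\lambda_\phi(p_i))E(b\ot e)\ot q_i=(g\ot\iota\ot\iota)\Psi(e\ot e').$$
By coassociativity we have $(c\ot 1\ot 1)\Psi(\eta)=(\iota\ot\Delta)(T_2(c\ot a))(1\ot\eta)$ for all $c$ and $\eta$. After cancelling $c$, this yields
$$\Psi(\eta)=\Psi(E\eta)\qquad\text{and}\qquad\Psi(T_1(e\ot e'))=(\iota\ot\Delta)(T_1(a\ot e))(1\ot 1\ot e').$$
In particular $Y(\eta)=Y(E\eta)$. Clearly also $X(\eta)=X(E\eta)$. By (R) it is therefore enough to consider $\eta=T_1(e\ot e')$. In that case, using \eqref{g} again,
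$$X(\eta)=(\iota\ot\Delta)(\xi E(b\ot e))(1\ot 1\ot e')=(g\ot\Delta)(T_1(a\ot e))(1\ot 1\ot e')=(g\ot\iota\ot\iota)\Psi(\eta),$$
and this is $Y(\eta)$.
\end{proof}

\section{The antipode: construction and first properties}

\topic{Working without a counit}

\begin{defin}
We say that a linear map $T:A\ot A\to A\ot A$ is \emph{induced by} a linear map $t:A\ot A\to A$ if
\begin{equation}\label{ind}
(m\ot\iota)(\iota\ot T)=(\iota\ot t)(T_2\ot\iota).
\end{equation}
Equivalently, $(\phi\ot\iota)T=t(\lambda_\phi\ot\iota)$ for all $\phi$. If $T$ is induced by $m_f$, we write $T(a\ot b)=\sum a_{(1)}\ot f(a_{(2)})b$. The notation $\sum cf(a_{(1)})\ot a_{(2)}$ has the mirror meaning.
\end{defin}

If there were a counit, $t$ would be $(\varepsilon\ot\iota)T$. The following lemma is our substitute for this formula.

\begin{lem}
i) A map $T$ is induced by at most one map $t$.

ii) If $T$ is induced by $t$ and $T'$ commutes with all $\lambda_\phi\ot\iota$, then $TT'$ is induced by $tT'$.

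iii) The map $T_1$ is induced by $m$. We have $mR_1T_1=m$, and $\Delta$ is injective.
\end{lem}

\begin{proof}
Item i) follows from fullness. For ii) we have $(\phi\ot\iota)TT'=t(\lambda_\phi\ot\iota)T'=tT'(\lambda_\phi\ot\iota)$. The first claim in iii) is clear. By ii) and Proposition 1.5, the map $T_1=T_1G_1$ is also induced by $mG_1$. Hence $m=mG_1=mR_1T_1$. So if $\Delta(a)=0$, then $ab=0$ for all $b$, and $a=0$.
\end{proof}

\begin{prop}
If $\theta$ is colinear, then $\theta\ot\iota$ commutes with $E_1$ and with $R_1$.
\end{prop}

\begin{proof}
For $b\in A$ define $D_b:A\ot A\to A\ot A\ot A$ by $D_b\xi=(\Delta\ot\iota)(\xi)(1\ot b\ot 1)$. These maps separate the points of $A\ot A$ because $\Delta$ is injective. Colinearity gives $D_b(\theta\ot\iota)=(\theta\ot\iota\ot\iota)D_b$, and Proposition 1.6 gives $D_bE_1=(\iota\ot E_1)D_b$. Since $\theta\ot\iota\ot\iota$ commutes with $\iota\ot E_1$, the map $\theta\ot\iota$ commutes with $E_1$.

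It follows that $R_1(\theta\ot\iota)$ and $(\theta\ot\iota)R_1$ both vanish on $\Ker(E_1)$. They agree on the range of $E_1$, which is the range of $T_1$, because $\theta\ot\iota$ commutes with $T_1$ and with $G_1=R_1T_1$.
\end{proof}

The next result allows us to pass from a covering on the right to a covering on the left.

\begin{prop}
We have $(R_2\ot\iota)(\iota\ot R_1)=(\iota\ot R_1)(R_2\ot\iota)$.
\end{prop}

\begin{proof}
The maps $\iota\ot\rho_\psi$ commute with $T_2$. By the mirror image of Proposition 2.3 they commute with $R_2$. Hence, for $c\in A$ and $\omega\in A'$, the map $\theta(a)=(\omega\ot\iota)R_2(c\ot a)$ commutes with all $\rho_\psi$ and so is colinear. By Proposition 2.3, $\theta\ot\iota$ commutes with $R_1$. As this holds for all $c$ and $\omega$, the formula follows.
\end{proof}

\topic{The source and target maps}

These are usually defined by means of the antipode. We introduce them first. As $R_1$ is right linear, and similarly for $R_2$, we can define $\et:A\to L(A)$ and $\es:A\to R(A)$ by
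$$\et(a)b=mR_1(a\ot b)\qquad\text{and}\qquad c\,\es(a)=mR_2(c\ot a).$$
The two maps are mirror images of each other.

\begin{prop}
The maps $\et$ and $\es$ take values in $M(A)$. For all $a,b,c\in A$ we have
\begin{align}
(c\ot 1)E(a\ot 1)&=(\iota\ot\et)T_2(c\ot a),\label{et}\\
(1\ot a)E(1\ot b)&=(\es\ot\iota)T_1(a\ot b).\label{es}
\end{align}
Moreover, $G_1$ is induced by $m_{\es}$.
\end{prop}

\begin{proof}
By Lemma 2.2 and Proposition 2.3, the map $E_1=T_1R_1$ is induced by $mR_1=m_{\et}$. This is \eqref{et}, multiplied on the right by $1\ot b$. For $\phi=\omega(c\,\cdot\,)$ and $b,d\in A$ it gives
$$d\bigl(\et(\lambda_\phi(a))b\bigr)=\bigl((\omega\ot\iota)((c\ot d)E(a\ot 1))\bigr)b.$$
So $\et(\lambda_\phi(a))$ is a two-sided multiplier, and $\et(A)\subseteq M(A)$ by fullness. The statements on $\es$ are the mirror images.

Let $\psi=\omega(\,\cdot\,e)$ and let $\phi$ be arbitrary. From \eqref{G1}, \eqref{slice} and \eqref{es} we find
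$$(\phi\ot\iota)G_1(\rho_\psi(a)\ot b)=(\iota\ot\omega)((1\ot\lambda_\phi(a))E(b\ot e))=\es(\rho_\psi\lambda_\phi(a))b=\es(\lambda_\phi\rho_\psi(a))b.$$
The elements $\rho_\psi(a)$ span $A$, and so $(\phi\ot\iota)G_1=m_{\es}(\lambda_\phi\ot\iota)$.
\end{proof}

Put $B=\es(A)$ and $C=\et(A)$. By \eqref{et} and fullness, $(c\ot 1)E(c'\ot 1)$ belongs to $A\ot C$, and $C$ is spanned by the elements $(\omega\ot\iota)((c\ot 1)E(c'\ot 1))$. In this sense $C$ is the \emph{right leg} of $E$. In the same way $B$ is its \emph{left leg}.

\begin{lem}
For $a\in A$, $x\in C$ and $y\in B$ we have
$$\Delta(ax)=\Delta(a)(x\ot 1)\qquad\text{and}\qquad\Delta(ya)=(1\ot y)\Delta(a).$$
\end{lem}

\begin{proof}
Write $(c\ot 1)E(c'\ot 1)=\sum_ip_i\ot x_i$. Take $\xi=c\ot a$ in the first formula of Proposition 1.6 and multiply on the right by $c'\ot 1\ot 1$. This gives $\sum_ip_i\ot\Delta(ax_i)=\sum_ip_i\ot\Delta(a)(x_i\ot 1)$. Now apply a functional to the first factor. The second formula is the mirror image.
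\end{proof}

\topic{The antipode}

\begin{thm}
Let $(A,\Delta)$ be an admissible pair. There is a unique linear map $S:A\to M(A)$ such that
$$R_1(a\ot b)=\sum a_{(1)}\ot S(a_{(2)})b\qquad\text{and}\qquad R_2(c\ot a)=\sum cS(a_{(1)})\ot a_{(2)}$$
for all $a,b,c\in A$. It satisfies
\begin{alignat*}{2}
\sum a_{(1)}S(a_{(2)})&=\et(a),&\qquad\sum S(a_{(1)})a_{(2)}&=\es(a),\\
\sum a_{(1)}S(a_{(2)})a_{(3)}&=a,&\qquad\sum S(a_{(1)})a_{(2)}S(a_{(3)})&=S(a).
\end{alignat*}
\end{thm}

As in [VD-W2, Remark 2.5], the four identities, read for left multipliers, mean that
\begin{equation}\label{four}
mR_1=m_{\et},\qquad m_ST_1=m_{\es},\qquad mR_1T_1=m,\qquad m_SE_1=m_S.
\end{equation}
For right multipliers they mean the mirror images of these formulas.

\begin{proof}
Define $S_1:A\to L(A)$ by
\begin{equation}\label{S}
m_{S_1}=m_{\es}R_1.
\end{equation}
Since $G_1$ is induced by $m_{\es}$, Lemma 2.2 and Proposition 2.3 show that $R_1=G_1R_1$ is induced by $m_{S_1}$. The mirror construction gives $S_2:A\to R(A)$ with $R_2(c\ot a)=\sum cS_2(a_{(1)})\ot a_{(2)}$. Explicitly, if $R_1(a\ot b)=\sum_ip_i\ot q_i$ and $R_2(c\ot a)=\sum_jp'_j\ot q'_j$, then
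$$S_1(a)b=\textstyle\sum_i\es(p_i)q_i\qquad\text{and}\qquad cS_2(a)=\sum_jp'_j\et(q'_j).$$
By Proposition 2.4 we have
$$\textstyle\sum_iR_2(c\ot p_i)\ot q_i=\sum_jp'_j\ot R_1(q'_j\ot b).$$
Multiply the three factors together. On the left we get $\sum_ic\,\es(p_i)q_i=c(S_1(a)b)$. On the right we get $\sum_jp'_j\et(q'_j)b=(cS_2(a))b$. So $S_1(a)$ and $S_2(a)$ form a multiplier $S(a)$. It is unique by Lemma 2.2.

The first and the third formula in \eqref{four} are known already. By Lemma 2.2, the map $G_1=R_1T_1$ is induced by $m_ST_1$, and this gives the second one. By Lemma 2.2 and Proposition 2.3, the map $R_1=R_1E_1$ is induced by $m_SE_1$, and this gives the fourth one.
\end{proof}

We call $S$ the \emph{antipode}. For a weak multiplier Hopf algebra it is the antipode of [VD-W2, Propositions 2.4 and 2.7], because both are determined by $R_1$.

\begin{prop}
i) We have $Ba\subseteq Aa$ and $aC\subseteq aA$ for all $a\in A$.

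ii) We have $A=A^2=S(A)A=AS(A)$.

iii) We have $(\iota\ot\Delta)(E)=(1\ot E)(E\ot 1)$.
\end{prop}

\begin{proof}
i) Since $(c\ot 1)T_1(a'\ot a)=T_2(c\ot a')(1\ot a)$, cancellation gives $T_1(a'\ot a)\in A\ot Aa$. Hence $\es(a')a=m_ST_1(a'\ot a)$ lies in $S(A)Aa$. So it lies both in $Aa$ and in $S(A)A$. The other inclusion is the mirror image.

ii) By \eqref{es} we have $(1\ot d)E(a\ot b)\in Ba\ot A$ for all $d$, and so $E(a\ot b)\in Ba\ot A$. Thus $T_1(A\ot A)\subseteq BA\ot A$, and $A=BA$ by fullness. We have just seen that $BA$ is contained in $A^2$ and in $S(A)A$. The last equality is the mirror image.

iii) By ii), the extension of $\iota\ot\Delta$ is available. Proposition 1.6 gives
$$(\iota\ot\Delta)(\xi)\,(\iota\ot\Delta)(E)=(\iota\ot\Delta)(\xi)(E\ot 1).$$
The elements $(1\ot c\ot 1)(\iota\ot\Delta)(\xi)$ span $(A\ot A\ot A)(1\ot E)$. It follows that $(1\ot E)(\iota\ot\Delta)(E)=(1\ot E)(E\ot 1)$. The left hand side is $(\iota\ot\Delta)(E)$ because $1\ot E=(\iota\ot\Delta)(1)$.
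\end{proof}

\section{The counit and the commutation of the legs of $E$}

\topic{Anti-multiplicativity of the antipode}

We adapt the computation in [VD-W2, Proposition 3.5]. Given $a,a',b\in A$, write
\begin{equation}\label{z}
R_1(a\ot b)=\textstyle\sum_ip_i\ot q_i\qquad\text{and put}\qquad z=\sum_i(p_i\ot 1)R_1(a'\ot q_i).
\end{equation}
Because $T_1((p\ot 1)\xi)=\Delta(p)T_1\xi$ and $T_1R_1=E_1$, we get
\begin{equation}\label{Tz}
T_1z=\textstyle\sum_i\Delta(p_i)(a'\ot q_i)=E(aa'\ot b).
\end{equation}

\begin{lem}
For all $a,a'\in A$ we have $\et(aa')=\et(a\,\et(a'))$ and $\es(aa')=\es(\es(a)a')$.
\end{lem}

\begin{proof}
Put $x=\et(a')$. Applying $mR_1$ to \eqref{Tz}, we find $\et(aa')b=m(z)=\sum_ip_ixq_i$. Right multiplication by $x$ is colinear by Lemma 2.6. So $R_1(ax\ot b)=\sum_ip_ix\ot q_i$ by Proposition 2.3, and also $\et(ax)b=\sum_ip_ixq_i$. The second formula is the mirror image.
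\end{proof}

If $S$ is an anti-homomorphism, it is non-degenerate by Proposition 2.8. It then extends to an anti-homomorphism of $M(A)$ by [VD1, Proposition A.5]. We denote the extension also by $S$.

\begin{prop}
The following are equivalent:

i) $E\ot 1$ and $1\ot E$ commute;\quad ii) $B$ and $C$ commute;\quad iii) $S$ is an anti-homomorphism.
\end{prop}

\begin{proof}
Write $(c\ot 1)E(c'\ot 1)=\sum_ic_i\ot x_i$ and $(1\ot d)E(1\ot d')=\sum_jy_j\ot d_j$. Then
$$(c\ot 1\ot d)\,[E\ot 1,1\ot E]\,(c'\ot 1\ot d')=\textstyle\sum_{i,j}c_i\ot[x_i,y_j]\ot d_j.$$
As $B$ and $C$ are the legs of $E$, this shows that i) and ii) are equivalent.

Assume ii). Then $1\ot y$ commutes with $E$ for all $y\in B$. For $p,r,q\in A$, Lemma 3.1, formula \eqref{four} and Lemma 2.6 give
$$\es(pr)q=\es(\es(p)r)q=m_ST_1(\es(p)r\ot q)=m_S\bigl((1\ot\es(p))T_1(r\ot q)\bigr).$$
We use this for the element $z$ of \eqref{z}. Together with \eqref{Tz}, \eqref{four} and \eqref{S} it yields
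\begin{align*}
S(aa')b=m_ST_1z=m_{\es}(z)&=\textstyle\sum_im_S\bigl((1\ot\es(p_i))E(a'\ot q_i)\bigr)\\
&=\textstyle\sum_im_S\bigl(E(a'\ot\es(p_i)q_i)\bigr)\\
&=S(a')\textstyle\sum_i\es(p_i)q_i=S(a')S(a)b.
\end{align*}
This proves iii).

Assume iii) and take $y\in B$. Write $T_2(c\ot a)=\sum_ir_i\ot s_i$. Then $T_2(c\ot ya)=\sum_ir_i\ot ys_i$ by Lemma 2.6. The mirror image of $m_ST_1=m_{\es}$ gives
$$c\,\et(ya)=\textstyle\sum_ir_iS(ys_i)=\sum_ir_iS(s_i)S(y)=c\,\et(a)S(y).$$
So $\et(ya)=\et(a)S(y)$ for all $a$. Now \eqref{et} gives
$$(c\ot 1)E(ya\ot 1)=\textstyle\sum_ir_i\ot\et(ys_i)=(c\ot 1)E(a\ot S(y)),$$
and hence $E(y\ot 1)=E(1\ot S(y))$. For $x\in C$ we obtain, using Lemma 2.6,
$$\Delta(a)(xy\ot 1)=\Delta(ax)(y\ot 1)=\Delta(ax)(1\ot S(y))=\Delta(a)(1\ot S(y))(x\ot 1)=\Delta(a)(yx\ot 1).$$
It follows that $\rho_\psi(a)(xy-yx)=0$ for all $a$ and $\psi$. By fullness $xy=yx$.
\end{proof}

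\topic{Local units and the counit}

Recall from [Ve] that if $b\in Ab$ and $b\in bA$ for every $b\in A$, then $A$ has \emph{local units}: for every finite subset of $A$ there is an $e\in A$ with $eb=be=b$ for all $b$ in that subset.

\begin{prop}
If $S$ is an anti-homomorphism, then $A$ has local units.
\end{prop}

\begin{proof}
By symmetry it suffices to show that $b\in Ab$ for a given $b\in A$. Use Proposition 2.8 to write $b=\sum_kS(a_k)d_k$, and consider the element
$$\zeta=\textstyle\sum_k(\es\ot\iota)R_1(a_k\ot d_k)$$
of $B\ot A$. Write it as $\sum_jy_j\ot b_j$ with linearly independent $y_j\in B$. By \eqref{S} we have $\sum_jy_jb_j=b$. We claim that all $b_j$ belong to $M(A)b$.

Since $E_2=T_2R_2$ and $R_1$ is induced by $m_S$, formula \eqref{ind} and Proposition 2.4 give
$$(\iota\ot m_S)(E_2\ot\iota)=(m\ot\iota)(\iota\ot R_1)(R_2\ot\iota)=(mR_2\ot\iota)(\iota\ot R_1).$$
Applied to $\sum_kc\ot a_k\ot d_k$, this says that
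$$(c\ot 1)\zeta=\textstyle\sum_k(\iota\ot m_S)\bigl((c\ot a_k)E\ot d_k\bigr).$$
Multiply on the right by $c'\ot 1$ and write $(c\ot 1)E(c'\ot 1)=\sum_ic_i\ot x_i$ with $x_i\in C$. We get
$$(c\ot 1)\zeta(c'\ot 1)=\textstyle\sum_{i,k}c_i\ot S(a_kx_i)d_k=\sum_ic_i\ot S(x_i)b.$$
The claim follows by cancellation. By Proposition 2.8 we now have $y_jb_j\in Ab_j\subseteq Ab$ for all $j$. Hence $b\in Ab$.
\end{proof}

No commutation is needed for the next step.

\begin{prop}
If $(A,\Delta)$ is admissible and $A$ has local units, then there is a unique counit.
\end{prop}

\begin{proof}
A counit must satisfy $\varepsilon(\rho_\psi(a))=\psi(a)$, and so it is unique. We show that this formula defines a functional. Let $\psi_i=\omega_i(\,\cdot\,b_i)$ and suppose that $\sum_i\rho_{\psi_i}(a_i)=0$. We have to prove that $\sum_i\omega_i(a_ib_i)=0$.

Apply $\es$ and use \eqref{es}. This gives $\sum_i(\iota\ot\omega_i)((1\ot a_i)E(1\ot b_i))=0$. Since $C$ is the right leg of $E$, we obtain
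\begin{equation}\label{axb}
\textstyle\sum_i\omega_i(a_ixb_i)=0\qquad\text{for all }x\in C.
\end{equation}
Next observe that $mR_1(\Delta(a)\xi)=a\,mR_1(\xi)$ for all $a\in A$ and $\xi\in A\ot A$. Indeed, both sides depend only on $E\xi$, and for $\xi=T_1(a'\ot b)$ both are equal to $aa'b$.

Choose $e\in A$ such that $T_1(a_i\ot b_i)(e\ot 1)=T_1(a_i\ot b_i)$ for all $i$. Then
$$a_ib_i=mR_1T_1(a_i\ot b_i)=mR_1(\Delta(a_i)(e\ot b_i))=a_i\et(e)b_i.$$
So \eqref{axb} with $x=\et(e)$ is the required equality. We obtain a functional $\varepsilon$ with $(\varepsilon\ot\iota)T_1=m$.

The mirror argument gives a functional $\varepsilon'$ with $\varepsilon'(\lambda_\phi(a))=\phi(a)$, that is $(\iota\ot\varepsilon')T_2=m$. Finally,
$$\varepsilon(\rho_\psi\lambda_\phi(a))=\psi(\lambda_\phi(a))=\phi(\rho_\psi(a))=\varepsilon'(\lambda_\phi\rho_\psi(a)).$$
The elements $\rho_\psi\lambda_\phi(a)=\lambda_\phi\rho_\psi(a)$ span $A$, and so $\varepsilon=\varepsilon'$.
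\end{proof}

\begin{thm}
For an admissible pair $(A,\Delta)$ the following are equivalent:
\begin{itemize}
\item[i)] $(A,\Delta)$ is a weak multiplier Hopf algebra;
\item[ii)] $E\ot 1$ and $1\ot E$ commute;
\item[iii)] the antipode is an anti-homomorphism.
\end{itemize}
\end{thm}

\begin{proof}
Condition i) contains ii), and ii) is equivalent to iii) by Proposition 3.2. Assume ii) and iii). Then $A^2=A$ and \eqref{weak} hold by Proposition 2.8, and there is a counit by Propositions 3.3 and 3.4.
\end{proof}

\section{The regular case and examples}

\topic{Regular weak multiplier Hopf algebras}

By [VD-W2, Theorem 4.10], a weak multiplier Hopf algebra is regular if and only if its antipode maps $A$ bijectively onto $A$. We use this only for item iii) below.

\begin{thm}
For an admissible pair $(A,\Delta)$ the following are equivalent:
\begin{itemize}
\item[i)] $(A,\Delta)$ is a regular weak multiplier Hopf algebra;
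\item[ii)] $(A^{\rm op},\Delta)$ is admissible;
\item[iii)] the antipode is an anti-automorphism of the algebra $A$.
\end{itemize}
\end{thm}

\begin{proof}
The equivalence of i) and iii) follows from Theorem 3.5 and the result just quoted. By definition i) implies ii).

Assume ii) and let $E'$ be the idempotent of $(A^{\rm op},\Delta)$. We write all products in $A$. From $E'\Delta(a)=\Delta(a)$ and $E(A\ot A)=\Delta(A)(1\ot A)$ we get $E'E=E$. From $\Delta(a)E=\Delta(a)$ and $(A\ot A)E'=(1\ot A)\Delta(A)$ we get $E'E=E'$. So $E'=E$.

Proposition 1.6 for $(A^{\rm op},\Delta)$ now reads $(\iota\ot\Delta)(E\xi)=(E\ot 1)(\iota\ot\Delta)(\xi)$. The elements $(\iota\ot\Delta)(\xi)(1\ot 1\ot b)$ span $(1\ot E)(A\ot A\ot A)$. As in the proof of Proposition 2.8, we conclude that $(\iota\ot\Delta)(E)=(E\ot 1)(1\ot E)$. That proposition gives the same formula with the factors in the other order. So $E\ot 1$ and $1\ot E$ commute, and Theorem 3.5 applies to both pairs.
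\end{proof}

\begin{cor}
An admissible pair is a regular weak multiplier Hopf algebra in each of the following cases: $A$ is a $^*$-algebra and $\Delta$ is a $^*$-homomorphism; $A$ is commutative; $\Delta=\Delta^{\rm cop}$.
\end{cor}

\begin{proof}
In each case $(A^{\rm op},\Delta)$ is admissible. In the first case, the involution is a conjugate linear isomorphism from $A$ to $A^{\rm op}$ that respects $\Delta$. The second case is trivial, and the third one follows from Remark 1.3.ii.
\end{proof}

\topic{An admissible pair that is not a weak multiplier Hopf algebra}

The following criterion is the unital case of the argument in [VD-W2, Theorem 2.9].

\begin{lem}
Let $A$ be a unital algebra with a coproduct $\Delta$ and a counit, and put $E=\Delta(1)$. Suppose that $S:A\to A$ is linear and that, for all $a$,
\begin{gather*}
E(a\ot 1)=\sum a_{(1)}\ot a_{(2)}S(a_{(3)}),\qquad(1\ot a)E=\sum S(a_{(1)})a_{(2)}\ot a_{(3)},\\
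S(a)=\sum S(a_{(1)})a_{(2)}S(a_{(3)}).
\end{gather*}
Then $(A,\Delta)$ is admissible and $S$ is its antipode.
\end{lem}

\begin{proof}
The coproduct is full because there are a unit and a counit. Put $R_1(a\ot b)=\sum a_{(1)}\ot S(a_{(2)})b$ and $G_1=R_1T_1$. The first identity says that $T_1R_1=E_1$. As also $E_1T_1=T_1$, we get $T_1(A\ot A)=E(A\ot A)$ and $T_1G_1=T_1$. Hence $\Ker(T_1)=(1-G_1)(A\ot A)$. By the second identity,
$$(G_1\ot\iota)(\Delta_{13}(a)(1\ot b\ot c))=\sum a_{(1)}\ot S(a_{(2)})a_{(3)}b\ot a_{(4)}c=\Delta_{13}(a)(1\ot E(b\ot c)).$$
The mirror argument takes care of $T_2$. The third identity gives $R_1E_1=R_1$, so that $R_1$ is the map of Proposition 1.5.
\end{proof}

Let $K$ be a finite abelian group of odd order $n>1$. So $2g=0$ implies $g=0$ in $K$. Let $W$ be the vector space with basis $\ket{d}$, $d\in K$, and let $V=W\ot W\ot W$. We write $\ket{\alpha,\beta,\gamma}$ for the basis of $V$ and $\bra{\alpha,\beta,\gamma}$ for the dual basis. We take
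$$A=\End(V)\cong M_{n^3}(\mathbb C).$$
The idea is to embed $V\ot W$ in $V\ot V$ so that the middle factor of $V$ is sent to the second copy of $V$, and to use a left inverse that reads this factor from the first copy. It will then appear in both legs of $E$.

Define $J:V\ot W\to V\ot V$ and $P:V\ot V\to V\ot W$ by
\begin{align*}
J(\ket{\alpha,\beta,\gamma}\ot\ket{d})&=\textstyle\sum_{i\in K}\ket{\alpha,i,d+i}\ot\ket{d-i,\beta,\gamma},\\
(\bra{\alpha',\beta',\gamma'}\ot\bra{d'})P&=\textstyle\sum_{j\in K}\bra{\alpha',\beta',d'+j}\ot\bra{d'-j,j,\gamma'}.
\end{align*}
When we pair the right hand sides, a term is non-zero precisely if $\alpha=\alpha'$, $\gamma=\gamma'$, $i=\beta'$, $j=\beta$, $d+i=d'+j$ and $d-i=d'-j$. The last two equations mean that $d=d'$ and $i=j$. Therefore $PJ=1$, and
$$\Delta(a)=J(a\ot 1)P$$
defines a homomorphism from $A$ to $A\ot A=\End(V\ot V)$. On matrix units,
\begin{equation}\label{cop}
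\Delta(\ket{\alpha,\beta,\gamma}\bra{\alpha',\beta',\gamma'})=\sum_{e,g,h\in K}\ket{\alpha,g,e+g}\bra{\alpha',\beta',e+h}\ot\ket{e-g,\beta,\gamma}\bra{e-h,h,\gamma'}.
\end{equation}

In what follows $s=(d,i,j)$, $r=(e,g,h)$ and $t=(d',i',j')$ are elements of $K^3$. Put
$$u_{st}=\ket{d-i,\,i',\,d'+i'}\bra{d-j,\,j,\,d'+j'}.$$

\begin{prop}
The map $\Delta$ is a coproduct, with counit $\varepsilon(u_{st})=\delta_{st}$. The left and the right leg of $E=\Delta(1)$ are
$$B=1\ot\End(W)\ot\End(W)\qquad\text{and}\qquad C=\End(W)\ot\End(W)\ot 1.$$
\end{prop}

\begin{proof}
The maps $s\mapsto(d-i,d-j,j)$ and $t\mapsto(i',d'+i',d'+j')$ are bijections of $K^3$. So the $u_{st}$ run through all matrix units of $A$, each exactly once. Formula \eqref{cop} says that
$$\Delta(u_{st})=\textstyle\sum_ru_{sr}\ot u_{rt}.$$
This gives coassociativity and the counit. Summing \eqref{cop} over the diagonal matrix units, we find
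\begin{equation}\label{E}
E=\sum_{\beta,e,g,h}\bigl(1\ot\ket{g,e+g}\bra{\beta,e+h}\bigr)\ot\bigl(\ket{e-g,\beta}\bra{e-h,h}\ot 1\bigr).
\end{equation}
In each of the two brackets, every matrix unit of $\End(W\ot W)$ occurs exactly once. This determines the legs.
\end{proof}

\begin{prop}
The linear map $S:A\to A$ given by
$$S(u_{st})=\ket{d'+j'-2j,\ i'-i+j,\ d+j+2i'-2i}\bra{d'-i'+2j'-2j,\ i'-j'+j,\ d-i+2i'}$$
is bijective and satisfies the three identities of Lemma 4.3.
\end{prop}

\begin{proof}
The six indices of $S(u_{st})$ are given by an endomorphism of the group $K^6$. Suppose that they all vanish. The second and the fifth give $i=i'+j=j'$. The difference of the first and the fourth gives $i'=j'$, so that $j=0$. The difference of the third and the sixth gives $i=j$. Hence $i=i'=j'=0$, and then $d=d'=0$. So $S$ permutes the matrix units and is bijective.

Write $[\,\cdot\,]$ for the number that is $1$ if the statement inside is true and $0$ otherwise. Put
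\begin{align*}
x_{st}&=[\,d+j=d'+j'\,]\ \ket{d-i,\,i'}\bra{2d-d'-i',\,d'+i'-d}\ot 1,\\
y_{st}&=[\,d-i=d'-i'\,]\ 1\ot\ket{d'-d+j,\,2d'-d+j}\bra{j,\,d'+j'}.
\end{align*}

i) The product $u_{sr}S(u_{rt})$ is non-zero precisely if
$$(d-j,\ j,\ e+h)=(d'+j'-2h,\ i'-g+h,\ e+h+2i'-2g).$$
This means $g=i'$, $h=j$ and $d+j=d'+j'$, with $e$ arbitrary. The product is then
$$\ket{d-i,\,i',\,e+i'}\bra{2d-d'-i',\,d'+i'-d,\,e+i'}.$$
Summing over $e$, we get $\sum_ru_{sr}S(u_{rt})=x_{st}$.

ii) The product $S(u_{sr})u_{rt}$ is non-zero precisely if
$$(e-g+2h-2j,\ g-h+j,\ d-i+2g)=(e-g,\ i',\ d'+i').$$
This means $h=j$, $g=i'$ and $d-i=d'-i'$, with $e$ arbitrary. The product is then
$$\ket{e-j,\,d'-d+j,\,2d'-d+j}\bra{e-j,\,j,\,d'+j'}.$$
Summing over $e$, we get $\sum_rS(u_{sr})u_{rt}=y_{st}$.

iii) In $E(u_{st}\ot 1)$ only the terms of \eqref{E} with $\beta=i'$ and $h=d'+i'-e$ contribute. So
$$E(u_{st}\ot 1)=\sum_{e,g}\ket{d-i,g,e+g}\bra{d-j,j,d'+j'}\ot\bigl(\ket{e-g,i'}\bra{2e-d'-i',d'+i'-e}\ot 1\bigr).$$
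The general term is $u_{sr}\ot x_{rt}$ with $r=(e,g,d'+j'-e)$, and $x_{rt}=0$ for all other $r$. Hence $E(u_{st}\ot 1)=\sum_ru_{sr}\ot x_{rt}$. By i) this is the first identity.

iv) In $(1\ot u_{st})E$ only the terms with $\beta=j$ and $g=e-d+j$ contribute. So
$$(1\ot u_{st})E=\sum_{e,h}\bigl(1\ot\ket{e-d+j,2e-d+j}\bra{j,e+h}\bigr)\ot\ket{d-i,i',d'+i'}\bra{e-h,h,d'+j'}.$$
The general term is $y_{sr}\ot u_{rt}$ with $r=(e,e-d+i,h)$, and $y_{sr}=0$ for all other $r$. Hence $(1\ot u_{st})E=\sum_ry_{sr}\ot u_{rt}$. By ii) this is the second identity.

v) The product $S(u_{sr})x_{rt}$ is non-zero precisely if $e+h=d'+j'$ and
$$(e-g+2h-2j,\ g-h+j)=(e-g,\ i').$$
The only solution is $r=(d'+j'-j,i',j)$. For this $r$ the product is
$$\ket{e-j,\ i'-i+j,\ d+j+2i'-2i}\bra{2e-d'-i',\ d'+i'-e,\ d-i+2i'}$$
with $e=d'+j'-j$, and this is $S(u_{st})$. By i) we get the third identity.
\end{proof}

\begin{thm}
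For every odd $n\geq 3$ there is a coproduct on $M_{n^3}(\mathbb C)$ with the following properties.
\begin{itemize}
\item[i)] The pair is admissible, it has a counit, and its antipode is bijective.
\item[ii)] The three antipode axioms of a weak Hopf algebra [B-N-S] hold:
\begin{gather*}
\sum a_{(1)}S(a_{(2)})=(\varepsilon\ot\iota)(\Delta(1)(a\ot 1)),\qquad\sum S(a_{(1)})a_{(2)}=(\iota\ot\varepsilon)((1\ot a)\Delta(1)),\\
\sum S(a_{(1)})a_{(2)}S(a_{(3)})=S(a).
\end{gather*}
\item[iii)] The idempotents $E\ot 1$ and $1\ot E$ do not commute, and $S$ is not an anti-homomorphism.
\item[iv)] The weak multiplicativity axiom $\varepsilon(abc)=\sum\varepsilon(ab_{(1)})\varepsilon(b_{(2)}c)$ fails.
\end{itemize}
\end{thm}

\begin{proof}
Item i) follows from Lemma 4.3 and Propositions 4.4 and 4.5. For ii), apply the counit to the first two identities of Lemma 4.3. The legs $B$ and $C$ both contain the non-commutative algebra $1\ot\End(W)\ot 1$. So they do not commute, and iii) follows from Proposition 3.2.

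For iv), choose $g\neq 0$ in $K$ and put
$$a=\ket{0,0,0}\bra{0,g,2g},\qquad b=u_{00}=\ket{0,0,0}\bra{0,0,0},\qquad c=\ket{2g,-g,0}\bra{0,0,0}.$$
Then $abc=0$. On the other hand, every term of $\sum_r\varepsilon(au_{0r})\varepsilon(u_{r0}c)$ is $0$ or $1$. For $r=(g,g,-g)$ we have $au_{0r}=b=u_{r0}c$, so this term is $1$.
\end{proof}

In particular, the word `anti-automorphism' in Theorem 4.1 cannot be replaced by `linear bijection'.

\topic{The range and kernel conditions cannot be omitted}

\begin{exa}
i) We use a variant of the semigroup example mentioned in the introduction of [VD-W2]. Let $A$ be the algebra of finitely supported functions on $\{1,2,3,\dots\}$ and let $\Delta(f)(p,q)=f(p+q)$. The coproduct is full and the canonical maps are surjective. So (R) and \eqref{weak} hold with $E=1\ot 1$, and the identity map satisfies \eqref{G1} and \eqref{G2}. But there is no counit, because $\Delta$ kills the characteristic function of $\{1\}$. The counit in Theorem 3.5 therefore really comes from the equalities for the kernels, and not just from the existence of $G_1$ and $G_2$.

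ii) Let $A=\mathbb C[X]$ with $\Delta(X)=X\ot X$. The canonical maps are injective, so (K) and \eqref{weak} hold with $E=1\ot 1$. There is no antipode because $X$ is not invertible.
\end{exa}

\section{Conclusions and further research}

For a full coproduct on a non-degenerate algebra, the antipode is a consequence of the range and kernel conditions alone. A weak multiplier Hopf algebra can be defined by three requirements: (R), (K) and the commutation of $E\ot 1$ with $1\ot E$. By Theorem 4.6 and Example 4.7, none of these follows from the other two. In the regular and in the involutive case the third one is not needed, so that the situation is the same as for multiplier Hopf algebras.

Some questions are not answered here. We have shown that an admissible pair has a counit if the legs of $E$ commute, or if $A$ has local units. We do not know whether \emph{every} admissible pair has local units, nor whether it always has a counit.

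We have also not settled the problem, raised in [VD-W2, Section 5], whether the antipode can take values outside $A$. Our examples are unital and give no information on this point.

Finally, the smallest example in Theorem 4.6 has dimension $729$, and we do not claim that this is minimal. It would be interesting to find the smallest one, and to describe the admissible pairs with non-commuting legs in terms of their module categories.

\section*{References}

[\textbf{B-N-S}] G. B\"ohm, F. Nill \& K. Szlach\'anyi: \textit{Weak Hopf algebras I. Integral theory and C$^*$-structure}. J. Algebra 221 (1999), 385--438.

[\textbf{K-VD}] B.-J. Kahng \& A. Van Daele: \textit{The Larson--Sweedler theorem for weak multiplier Hopf algebras}. arXiv:1406.0299.

[\textbf{N}] F. Nill: \textit{Axioms for weak bialgebras}. arXiv:math/9805104.

[\textbf{VD1}] A. Van Daele: \textit{Multiplier Hopf algebras}. Trans. Amer. Math. Soc. 342 (1994), 917--932.

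[\textbf{VD2}] A. Van Daele: \textit{Reflections on the Larson--Sweedler theorem for (weak) multiplier Hopf algebras}. arXiv:2404.15046.

[\textbf{VD-W1}] A. Van Daele \& S. Wang: \textit{Weak multiplier Hopf algebras. Preliminaries, motivation and basic examples}. arXiv:1210.3954.

[\textbf{VD-W2}] A. Van Daele \& S. Wang: \textit{Weak multiplier Hopf algebras I. The main theory}. arXiv:1210.4395.

[\textbf{VD-W3}] A. Van Daele \& S. Wang: \textit{Weak multiplier Hopf algebras II. The source and target algebras}. arXiv:1403.7906.

[\textbf{Ve}] J. Vercruysse: \textit{Local units versus local projectivity dualisations: Corings with local structure maps}. Comm. Algebra 34 (2006), 2079--2103.

\end{document}
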